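\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Volumes of random 3-manifolds via Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viaggi's law of large numbers for the volumes of random mapping tori and random Heegaard splittings. The limit is the drift of a subadditive function on the mapping class group. We compare this function with the volume by Dehn filling and a counting argument, without model manifolds.
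\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be the boundary of a handlebody $H$ of genus $g\ge 2$, and let $G=\Mod(\Sigma)$ be its mapping class group. An element $f\in G$ determines two closed 3-manifolds, the \emph{mapping torus} and the \emph{Heegaard splitting}
\[
T_f=\Sigma\times[0,1]/(x,0)\sim(f(x),1),\qquad M_f=H\cup_f H .
\]
As in \cite{V}, the symbol $X_f$ stands for either of them, and $\vol(X_f)$ is the hyperbolic volume, or the simplicial volume if there is no hyperbolic metric. The second convention will not matter, since almost surely all but finitely many of the random manifolds below are hyperbolic.

Dunfield and Thurston \cite{DT} proposed to choose $f$ by a random walk, and conjectured that the resulting manifold is hyperbolic with volume linear in the number of steps. Maher proved hyperbolicity \cite{Ma11,Ma10}. For mapping tori, linear growth up to a multiplicative constant follows from the work of Brock \cite{Br} and Maher--Tiozzo \cite{MT}. The exact asymptotic was found by Viaggi.

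Let $\mu$ be a probability measure on $G$ whose support $S$ is a finite symmetric generating set. Let $s_1,s_2,\dots$ be independent with law $\mu$, and put $\omega_n=s_1\cdots s_n$.

\begin{mainthm}[Viaggi \cite{V}]\label{main}
There is a constant $v=v(\mu)>0$ such that, almost surely,
\[
\lim_{n\to\infty}\frac{\vol(T_{\omega_n})}{n}=\lim_{n\to\infty}\frac{\vol(M_{\omega_n})}{n}=v .
\]
\end{mainthm}

The proof in \cite{V} passes through an analogous law for quasi-fuchsian manifolds, which we neither need nor reprove. It glues convex cores along almost isometric regions. To find and control these regions it uses the model manifolds of Minsky and Brock--Canary--Minsky, tracking and recurrence for random Teichm\"uller rays, renormalized volume, and a separate model for Heegaard splittings. The purpose of this article is to prove Theorem \ref{main} without these tools, by one argument for both families.

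Here is the idea. Factor $f$, and remove from $X_f$ a pants decomposition between every two consecutive factors. What remains is a union of hyperbolic \emph{blocks} glued along totally geodesic thrice-punctured spheres, and their volumes add exactly. The infimum of such sums over all factorizations is a subadditive function $V(f)$, so $V(\omega_n)/n$ converges by Kingman's theorem. Dehn filling decreases volume, which gives $\vol(X_f)\le V(f)+O(1)$.

For the opposite inequality we need a factorization whose filling slopes are all long. Near both of its ends, a random word contains many subwords $\tau^k\phi\tau^{k'}$, where $\tau$ is a multitwist, $\phi$ is fixed, and $k,k'$ are random. We drill on both sides of $\phi$. The slopes there are long unless $k$ or $k'$ falls into an exceptional set of bounded size. The point is that, because thrice-punctured spheres are rigid, the exceptional set for $k$ sees only the block on the left, and the one for $k'$ only the block on the right. Reading the word once forwards and once backwards, we find that each kind of failure is rare, so some choice of subwords avoids them all. We never have to estimate the shape of a cusp.

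Besides Thurston's hyperbolization theorem and Kingman's theorem, the convergence uses two inputs: the volume bounds for Dehn filling of Thurston \cite{ThN} and Futer--Kalfagianni--Purcell \cite{FKP}, and the fact that a random Heegaard splitting has Hempel distance at least $2$ with exponentially high probability \cite{LMW}. That $v\neq0$ comes, as in \cite{V}, from the coarse bounds known earlier.

The closest earlier construction is due to Feller, Sisto and Viaggi \cite{FSV}. They obtain a random Heegaard splitting by Dehn filling a union of five maximally cusped blocks, and we use the same decomposition in Proposition \ref{lower}. They find long slopes through the geometry of hyperbolic handlebodies and ergodic properties of the walk, and use them for coarse estimates. Additivity of volume along thrice-punctured spheres goes back to Adams \cite{Ad}, and upper bounds from drilling pants decompositions to Agol \cite{Ag}. Bertolotti and Frigerio \cite{BF} relate $\vol(T_f)$ to another subadditive quantity, a filling norm, and show that $\vol(T_f)$ itself is not subadditive. We borrow from Gou\"ezel \cite{Go} (see also \cite{BMSS}) the device of splitting a convenient measure off a convolution power of $\mu$, with independent randomness facing the past and the future. Our contribution is the use of the function $V$ and the count that produces long slopes.

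\subsection*{Outline}
Section \ref{blocks} defines the blocks. In Section \ref{gluing} we glue them and prove an upper and a lower bound for $\vol(X_f)$, both deterministic. Section \ref{walks} collects what we need about random walks, and Section \ref{lln} proves Theorem \ref{main}. Two questions are raised in Section \ref{questions}.

\section{Maximally cusped manifolds}\label{blocks}

\subsection{Cylinders and blocks}
For $f\in G$, let $C_f$ be $\Sigma\times[0,1]$, with its left end identified with $\Sigma$ by $x\mapsto(x,0)$ and its right end by $x\mapsto(f(x),1)$. All gluings use these identifications. Attaching the right end of $C_f$ to the left end of $C_h$ gives $C_{fh}$. Gluing the two ends of $C_f$ together gives $T_f$, and attaching a copy of $H$ to each end gives $M_f$.

Let $\D$ be the set of isotopy classes of essential simple closed curves on $\Sigma$ that bound discs in $H$. Fix a pants decomposition $P$ of $\Sigma$ whose $3g-3$ curves belong to $\D$.

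\begin{dfn}[Blocks]
The \emph{blocks} of $f\in G$ are the following manifolds:
\begin{itemize}
\item $B(f)$ is $C_f$ with $P$ deleted from both ends;
\item $B^-(f)$ is $H\cup C_f$ with $P$ deleted from the right end;
\item $B^+(f)$ is $C_f\cup H$ with $P$ deleted from the left end.
\end{itemize}
\end{dfn}

\begin{dfn}[Admissible]
An element $f\in G$ is \emph{admissible} if every curve of $\D$ has positive geometric intersection number with every curve of $f\D$. Equivalently, the Hempel distance $d(\D,f\D)$ in the curve graph is at least $2$.
\end{dfn}

The inverse of an admissible element is admissible. Admissible elements exist, by \cite{He} or by Theorem \ref{hempel} below. We fix one and call it $\phi$.

\subsection{Hyperbolic structures}
We use the following case of the hyperbolization theorem.

\begin{thm}[Thurston \cite{Th82}, see also \cite{KMS}]\label{hyperbolization}
Let $N$ be $H$ or $\Sigma\times[0,1]$, and let $R$ be a pants decomposition of $\partial N$. Assume that:
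\begin{enumerate}
\item[(a)] no curve of $R$ bounds a disc in $N$;
\item[(b)] every properly embedded incompressible annulus in $N$ that misses $R$ is boundary parallel;
\item[(c)] $(N,R)$ is not $(F\times[0,1],\partial F\times\{1/2\})$ with $F$ a pair of pants.
\end{enumerate}
Then $N-R$ has a complete hyperbolic metric of finite volume with totally geodesic boundary.
\end{thm}

Indeed, these conditions make the double of $N-R$ irreducible, atoroidal and not Seifert fibered. The double is therefore hyperbolic, and its reflection is realized by an isometry.

\begin{lem}\label{blocklemma}
The three blocks of an admissible element $f$ have complete hyperbolic metrics of finite volume with totally geodesic boundary.
\end{lem}

\begin{proof}
For $B(f)$ we have $N=\Sigma\times[0,1]$ and $R=P\times\{0\}\cup fP\times\{1\}$, so (a) and (c) are clear. An incompressible annulus is boundary parallel or isotopic to a vertical one. In the second case, if it misses $R$, it gives a curve common to $P\subset\D$ and $fP\subset f\D$, which is impossible.

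For $B^\mp(f)$ we have $N=H$ and $R=f^{\pm1}P$. Every curve of $R$ thus intersects every essential disc of $H$. This gives (a). It also gives (c), since an arc joining two boundary circles of $F$ determines an essential disc in $F\times[0,1]$ that misses the third. Finally, an incompressible annulus in $H$ is boundary compressible. Unless the annulus is boundary parallel, a boundary compression yields an essential disc disjoint from it. If the annulus misses $R$, its boundary curves are parallel to curves of $R$, so no such disc exists. This gives (b).
\end{proof}

We fix such a metric on each block of each admissible element.

\section{Gluing and Volume}\label{gluing}

\subsection{Gluing blocks}
A factorization $f=f_0\cdots f_p$ cuts $C_f$ into the cylinders $C_{f_0},\dots,C_{f_p}$. Let $L\subset X_f$ be the link consisting of one copy of $P$ on each surface where two cylinders meet. For $T_f$ this includes the surface between $C_{f_p}$ and $C_{f_0}$, and for $M_f$ we assume $p\ge1$. Then $X_f-L$ is the union of the blocks
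\[
\begin{array}{ll}
B(f_0),B(f_1),\dots,B(f_p), \text{ arranged cyclically}, & \text{if } X_f=T_f,\\[2pt]
B^-(f_0),B(f_1),\dots,B(f_{p-1}),B^+(f_p), & \text{if } X_f=M_f.
\end{array}
\]

\begin{lem}\label{glue}
If all the $f_t$ are admissible, then the metrics of the blocks fit together to a complete hyperbolic metric on $X_f-L$. In particular $\vol(X_f-L)$ is the sum of the volumes of the blocks.
\end{lem}

\begin{proof}
The blocks are bounded by totally geodesic thrice-punctured spheres. Every diffeomorphism between two such surfaces is isotopic to an isometry, so we can glue by isometries. Near a curve of $L$, take in each of the two adjacent blocks the horospherical annulus whose closed horocycles have a given small length. These annuli are bounded by the horocycles of that length in the thrice-punctured spheres. They therefore match up to form a flat torus, and the metric is complete.
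\end{proof}

\subsection{Dehn filling}
By the Margulis lemma there is a universal $\epsilon_0>0$ with the following property. In any complete orientable hyperbolic 3-manifold of finite volume, the horoball neighbourhoods of the cusps whose boundary tori have systole $\epsilon_0$ are embedded and pairwise disjoint. We always measure the \emph{length of a slope} on these tori. It then depends only on the slope and on the similarity class of its flat torus.

\begin{thm}\label{filling}
Let $N$ be a complete orientable hyperbolic 3-manifold of finite volume, and let $X$ be obtained by Dehn filling all of its cusps.
\begin{enumerate}
\item[(i)] {\rm(Thurston \cite[Theorem 6.5.6]{ThN})} If $X$ is hyperbolic, then $\vol(X)\le\vol(N)$.
\item[(ii)] {\rm(Futer--Kalfagianni--Purcell \cite[Theorem 1.1]{FKP}, with geometrization)} If all the filling slopes have length at least $\ell>2\pi$, then $X$ is hyperbolic and
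\[
\vol(X)\ge\theta(\ell)\vol(N),\qquad\text{where }\theta(\ell)=\bigl(1-(2\pi/\ell)^2\bigr)^{3/2}.
\]
\end{enumerate}
\end{thm}

\subsection{A subadditive function}
For $f\in G$ define
\[
V(f)=\inf\Bigl\{\,\sum_{t=0}^p\vol(B(f_t))\;:\;f=f_0\cdots f_p\text{ with every $f_t$ admissible}\Bigr\}.
\]
We will see in Lemma \ref{drift} that such factorizations always exist. By definition $V(fh)\le V(f)+V(h)$ for all $f,h\in G$, and $V(f)\le\vol(B(f))$ for admissible $f$.

\begin{pro}\label{upper}
There is a constant $V_0$ such that $\vol(X_f)\le V(f)+V_0$ whenever $X_f$ is hyperbolic.
\end{pro}

\begin{proof}
Let $f=f_0\cdots f_p$ with admissible factors. Apply Lemma \ref{glue} and Theorem \ref{filling}(i) to this factorization for $T_f$, and to
\[
f=\phi\cdot\phi^{-1}\cdot f_0\cdots f_p\cdot\phi^{-1}\cdot\phi
\]
for $M_f$. Taking the infimum gives the claim, with
\[
V_0=\vol(B^-(\phi))+2\vol(B(\phi^{-1}))+\vol(B^+(\phi)).\qedhere
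\]
\end{proof}

\subsection{Twisting}
Let $\tau$ be the product of the squares of the Dehn twists about the curves of $P$. In the situation of Lemma \ref{glue}, consider one of the gluing surfaces, with a block $Y$ on its left and a block $Y'$ on its right. Each curve $\gamma\in P$ on this surface gives a cusp torus. Its homology is generated by the meridian $m_\gamma$ of $\gamma$ and the class $\lambda_\gamma$ of a parallel copy of $\gamma$ in the surface.

Since $\tau$ is supported near $P$, inserting $\tau^k$ into the factorization at this surface does not change the link complement. It changes only the meridians: with a suitable orientation of $\lambda_\gamma$, the new closed manifold is obtained by filling along $m_\gamma+2k\lambda_\gamma$ instead of $m_\gamma$ (Lickorish \cite{Li}).

The cusp torus is made of one flat annulus from $Y$ and one from $Y'$. Consequently \emph{the length of $m_\gamma+2k\lambda_\gamma$ depends only on $Y$, $Y'$, $\gamma$ and $k$, and not on the other blocks}. This allows the following definition, in which $\ell>2\pi$ is fixed.

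\begin{dfn}[Exceptional Set]
Let $E(Y,Y')$ be the set of $k\in\mathbb{Z}$ such that $m_\gamma+2k\lambda_\gamma$ has length at most $\ell$ for some $\gamma\in P$. If $Y$ or $Y'$ is a block of an element that is not admissible, we put $E(Y,Y')=\emptyset$.
\end{dfn}

\begin{lem}\label{few}
For all $Y,Y'$ we have $|E(Y,Y')|\le K_0:=(3g-3)(\ell/\epsilon_0+1)$.
\end{lem}

\begin{proof}
The slope $\lambda_\gamma$ has length at least $\epsilon_0$. If $m_\gamma+2k\lambda_\gamma$ and $m_\gamma+2k'\lambda_\gamma$ both have length at most $\ell$, then $2|k-k'|\epsilon_0\le2\ell$. So each $\gamma$ contributes at most $\ell/\epsilon_0+1$ integers.
\end{proof}

For $a,c\in G$ define the \emph{outer blocks} $Y^\pm=Y^\pm(a,c)$ by
\[
\begin{array}{ll}
Y^-=Y^+=B(ca) & \text{for mapping tori},\\[2pt]
Y^-=B^-(a),\quad Y^+=B^+(c) & \text{for Heegaard splittings}.
\end{array}
\]
From here on, the two families differ only through this definition.

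\begin{pro}\label{lower}
Let $f=a\,(\tau^{k_1}\phi\tau^{k_1'})\,b\,(\tau^{k_2}\phi\tau^{k_2'})\,c$, where $a$, $b$, $c$ and $ca$ are admissible. Suppose that
\begin{align*}
k_1&\notin E(Y^-,B(\phi)), & k_1'&\notin E(B(\phi),B(b)),\\
k_2&\notin E(B(b),B(\phi)), & k_2'&\notin E(B(\phi),Y^+).
\end{align*}
Then $X_f$ is hyperbolic and $\vol(X_f)\ge\theta(\ell)\,V(b)$.
\end{pro}

\begin{proof}
Apply Lemma \ref{glue} to $a\cdot\phi\cdot b\cdot\phi\cdot c$ for Heegaard splittings, and to $(ca)\cdot\phi\cdot b\cdot\phi$ for mapping tori. In both cases we get a hyperbolic link complement $N$ with four gluing surfaces and $\vol(N)\ge\vol(B(b))\ge V(b)$. Inserting $\tau^{k_1},\tau^{k_1'},\tau^{k_2},\tau^{k_2'}$ at these surfaces gives $M_f$ in the first case and $T_{cfc^{-1}}\cong T_f$ in the second. So $X_f$ is a Dehn filling of $N$, and the four conditions say that all the filling slopes are longer than $\ell$. Theorem \ref{filling}(ii) applies.
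\end{proof}

\section{Random Walks}\label{walks}

\subsection{Admissibility and drift}
The convergence in Theorem \ref{main} requires just one result about random mapping classes.

\begin{thm}[Lubotzky--Maher--Wu {\cite[Theorem 5]{LMW}}]\label{hempel}
There are $A>0$ and $\rho\in(0,1)$ such that $\Prob[\omega_n\text{ is not admissible}]\le A\rho^n$ for all $n$.
\end{thm}

The statement in \cite{LMW} is that $d(\D,\omega_nh\D)$ exceeds a positive multiple of $n$ outside an event of exponentially small probability, where $h$ is a gluing map for $S^3$. To remove $h$, choose $m$ with $\mu^{*m}(h^{-1})>0$ and note that
\[
\mu^{*m}(h^{-1})\,\Prob[d(\D,\omega_n\D)\le1]\le\Prob[d(\D,\omega_{n+m}h\D)\le1].
\]

\begin{lem}\label{drift}
The number $\beta=\max_{s\in S}V(s)$ is finite, and $V(f)\le\beta p$ whenever $f$ is a product of $p\ge1$ elements of $S$. There is a constant $v\in[0,\infty)$ such that $V(\omega_n)/n\to v$ almost surely.
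\end{lem}

\begin{proof}
Let $s\in S$. The event $s_1=s$ has positive probability, and by Theorem \ref{hempel} both $s_1\cdots s_n$ and $s_2\cdots s_n$ are admissible with probability tending to $1$. So there is $u\in G$ such that $su$ and $u$ are admissible. Then $s=(su)u^{-1}$ shows that $V(s)<\infty$. The other claims follow from subadditivity and Kingman's subadditive ergodic theorem \cite{Ki}.
\end{proof}

\subsection{A counting lemma}

\begin{lem}\label{count}
Let $k_1,\dots,k_m$ be independent and uniform in $\{1,\dots,K\}$. For each $i$, let $E_i$ be a set of at most $K/256$ integers that depends only on $k_1,\dots,k_{i-1}$. Then the probability that $k_i\in E_i$ for at least $m/4$ indices $i$ is at most $2^{-m}$.
\end{lem}

\begin{proof}
Fix a set $U$ of indices. Revealing the $k_i$ in order, we see that $k_i\in E_i$ holds for all $i\in U$ with probability at most $256^{-|U|}$. The sum over all $U$ with $|U|\ge m/4$ is at most $2^m\,256^{-m/4}=2^{-m}$.
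\end{proof}

\section{The Law of Large Numbers}\label{lln}

\subsection{The main estimate}

\begin{pro}\label{estimate}
For every $\ell>2\pi$ there are $\beta',\kappa>0$ such that the following holds for all large $n$. With probability at least $1-e^{-\kappa\sqrt n}$, the manifold $X_{\omega_n}$ is hyperbolic and
\[
\vol(X_{\omega_n})\ge\theta(\ell)\bigl(V(\omega_n)-\beta'\sqrt n\bigr).
\]
\end{pro}

\begin{proof}
Fix an integer $K\ge256K_0$, and let $\nu$ be the law of $\tau^k\phi\tau^{k'}$ for $k,k'$ independent and uniform in $\{1,\dots,K\}$. As $\tau$ is a square, these finitely many elements can be written as words in $S$ whose lengths have the same parity. Padding with subwords $ss^{-1}$, we give all these words the same length $r\ge1$. Hence
\[
\mu^{*r}=\alpha\nu+(1-\alpha)\nu'
\]
for some $\alpha\in(0,1)$ and some probability measure $\nu'$.

\smallskip
\textbf{Cutting the word.} Put $q=\lfloor\sqrt n\rfloor$, and take $n$ so large that $n-2q-2qr\ge q$. The proposition concerns only the law of $\omega_n$, so we may sample it as a product of independent factors
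\[
\omega_n=x\;y_1\cdots y_q\;z\;y_{q+1}\cdots y_{2q}\;x'.
\]
Here $x$ and $x'$ have law $\mu^{*q}$, each $y_t$ has law $\mu^{*r}$, and $z$ has law $\mu^{*(n-2q-2qr)}$. For $1\le i\le q<j\le2q$ write
\[
\omega_n=a_i\,y_i\,b_{ij}\,y_j\,c_j,
\]
where $a_i$, $b_{ij}$ and $c_j$ are the products of the factors before $y_i$, between $y_i$ and $y_j$, and after $y_j$. Each of $a_i$, $b_{ij}$, $c_j$ and $c_ja_i$ has law $\mu^{*p}$ for some $p\ge q$. By Theorem \ref{hempel}, outside an event of probability at most $4q^2A\rho^q$, all of them are admissible for all $i,j$.

We sample each $y_t$ as follows. With probability $\alpha$ we \emph{mark} the index $t$ and put $y_t=\tau^{k_t}\phi\tau^{k_t'}$, with $k_t,k_t'$ independent and uniform in $\{1,\dots,K\}$. Otherwise we draw $y_t$ from $\nu'$. Let $I$ and $J$ be the sets of marked indices in $\{1,\dots,q\}$ and $\{q+1,\dots,2q\}$. By Hoeffding's inequality, $|I|,|J|\ge\alpha q/2$ outside an event of probability at most $2e^{-\alpha^2q/2}$.

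\smallskip
\textbf{Finding a good pair.} Condition on $x$, $z$, $x'$, on the unmarked $y_t$, and on sets $I,J$ of size at least $\alpha q/2$. The exponents $k_t,k_t'$ for $t\in I\cup J$ remain independent and uniform. A pair $(i,j)\in I\times J$ can violate the conditions on the exponents in Proposition \ref{lower} in four ways:
\begin{align*}
&(1)\quad k_i\in E\bigl(Y^-(a_i,c_j),B(\phi)\bigr), &&(2)\quad k_i'\in E\bigl(B(\phi),B(b_{ij})\bigr),\\
&(3)\quad k_j\in E\bigl(B(b_{ij}),B(\phi)\bigr), &&(4)\quad k_j'\in E\bigl(B(\phi),Y^+(a_i,c_j)\bigr).
\end{align*}
By Lemma \ref{few}, each of these sets has at most $K/256$ elements. The sets in (1) and (4) involve only the $y_t$ with $t<i$ or $t>j$. The sets in (2) and (3) involve only the $y_t$ with $i<t<j$.

Fix $j\in J$. For (1), freeze all exponents other than $(k_i)_{i\in I}$, and reveal these in increasing order of $i$. The set to be avoided by $k_i$ is known before $k_i$ is revealed. By Lemma \ref{count}, outside an event of probability at most $2^{-|I|}$, fewer than a quarter of the $i\in I$ satisfy (1). The same holds for (2), revealing $(k_i')_{i\in I}$ in decreasing order.

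Now fix $i\in I$ instead. Reveal $(k_j)_{j\in J}$ in increasing order for (3), and $(k_j')_{j\in J}$ in decreasing order for (4). In each case, outside an event of probability at most $2^{-|J|}$, fewer than a quarter of the $j\in J$ satisfy the condition.

Take the union of these exceptional events over all $j\in J$ and all $i\in I$. It has probability at most $4q\,2^{-\alpha q/2}$. Outside it, each of (1)--(4) holds for fewer than a quarter of the pairs in $I\times J$. So some pair $(i,j)$ satisfies none of them.

\smallskip
\textbf{Filling.} The three events excluded above have total probability at most
\[
4q^2A\rho^q+2e^{-\alpha^2q/2}+4q\,2^{-\alpha q/2},
\]
which is less than $e^{-\kappa\sqrt n}$ for some $\kappa>0$ and all large $n$. Outside them, Proposition \ref{lower} applies to $\omega_n=a_iy_ib_{ij}y_jc_j$ for the pair just found. Thus $X_{\omega_n}$ is hyperbolic and $\vol(X_{\omega_n})\ge\theta(\ell)V(b_{ij})$. Finally, $a_iy_i$ and $y_jc_j$ are products of at most $(r+1)q$ generators each, so Lemma \ref{drift} and subadditivity give
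\[
V(\omega_n)\le V(a_iy_i)+V(b_{ij})+V(y_jc_j)\le V(b_{ij})+2\beta(r+1)\sqrt n .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $v$ be the constant of Lemma \ref{drift}, which does not depend on the family. Fix $\ell>2\pi$. Since $\sum_ne^{-\kappa\sqrt n}<\infty$, the Borel--Cantelli lemma shows that almost surely the conclusion of Proposition \ref{estimate} holds for all large $n$. For these $n$, Proposition \ref{upper} applies as well, and
\[
\theta(\ell)\bigl(V(\omega_n)-\beta'\sqrt n\bigr)\le\vol(X_{\omega_n})\le V(\omega_n)+V_0 .
\]
Dividing by $n$, we get almost surely
\[
\theta(\ell)\,v\le\liminf_{n\to\infty}\frac{\vol(X_{\omega_n})}{n}\le\limsup_{n\to\infty}\frac{\vol(X_{\omega_n})}{n}\le v .
\]
As $\ell\to\infty$ through the integers, $\theta(\ell)\to1$. Hence $\vol(X_{\omega_n})/n\to v$ almost surely, for both families.

It remains to see that $v>0$, and for this we may use mapping tori. Write $d_{\rm WP}(f)$ for the translation length of $f$ in the Weil--Petersson metric, and $d_{\mathcal C}(f)$ for its stable translation length in the curve graph. There are constants $\kappa_1,\kappa_2,\kappa_3>0$ such that:
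\begin{itemize}
\item $\vol(T_f)\ge\kappa_1d_{\rm WP}(f)$ whenever $T_f$ is hyperbolic, by Brock \cite{Br};
\item $d_{\rm WP}(f)\ge\kappa_2d_{\mathcal C}(f)$ for all $f$, because the Weil--Petersson metric is quasi-isometric to the pants graph \cite{Br03}, which has a coarsely Lipschitz map to the curve graph, and both maps are coarsely equivariant;
\item $\Prob[d_{\mathcal C}(\omega_n)\ge\kappa_3n]\to1$, by Maher--Tiozzo \cite[Theorem 1.4]{MT}.
\end{itemize}
Therefore $v\ge\kappa_1\kappa_2\kappa_3>0$. \qed

\section{Two questions}\label{questions}

Rivin \cite{Ri} conjectures a central limit theorem for the volume. Our estimate loses a factor $\theta(\ell)$ and a term of order $\sqrt n$, and both losses are too large for this purpose.

\begin{qn}
Is $\vol(X_{\omega_n})-V(\omega_n)=o(\sqrt n)$ in probability? Does $V(\omega_n)$ satisfy a central limit theorem?
\end{qn}

In \cite[Section 4.4]{V} it is indicated how Theorem \ref{main} extends to walks on suitable subgroups of $G$. Our argument needs the walk to produce multitwists.

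\begin{qn}
Is there an equally short proof for subgroups that contain no multitwists?
\end{qn}

\end{document}
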